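\documentclass[aps,prb,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Zero modes of the Haldane-Rezayi state in any genus, and an obstruction
to nonabelian statistics for Haldane-Rezayi and Gaffnian quasiholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All zero-energy states of the hollow-core Hamiltonian for the Haldane-Rezayi
(HR) state at filling factor $1/q$ are found on a compact surface of arbitrary
genus $g$, for any flux, once the particle number exceeds an explicit bound.
For $g\ge2$ there are $q^g2^{2g-3}(4^g+3)$ ground states, and
$(16q)^g2^{2n-3}$ states with $2n>0$ quasiholes at fixed positions. A closed
formula gives the number of states of each spin when the positions are not
fixed. These results are used to show that adiabatic transport of HR
quasiholes is not topological. On every surface of genus at least two, and
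however large the system, two quasiholes can be taken around a contractible
loop, of length at most of the order of the system size and at a separation of
that order, so that the resulting matrix is a fixed distance from every
multiple of the identity. The same is proved for the Gaffnian state. No
assumption is made about screening, energy gaps, or the relation of adiabatic
transport to conformal field theory.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Moore and Read \cite{mr} proposed that the quasiholes of some paired quantum
Hall states obey nonabelian statistics. The proposal has two parts. There must
be several degenerate states for each configuration of well-separated
quasiholes. Adiabatic transport must then act on these states by matrices
which, in a large system and apart from a phase, depend only on the homotopy
class of the path.

Read and Rezayi \cite{rr} settled the first part on the sphere (see also
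Refs.~\cite{milr,nw}). For the Haldane-Rezayi (HR) state \cite{hr} they found
all the zero-energy states of the hollow-core Hamiltonian, and traced the
$2^{2n-3}$-fold degeneracy of $2n$ quasiholes to unpaired fermions in zero
modes. On the torus they constructed $5q$ ground states, and relied on numerical
work for completeness. Rules for counting the quasihole states on the torus at
$q=2$ were later obtained from patterns of occupation numbers \cite{hrba,sy}.
In higher genus, the Laughlin and multilayer states have now been treated
rigorously \cite{kz1,kz2,ad,dk}, and the degeneracies of unitary nonabelian
states have been calculated from fusion rules \cite{abkw}. Neither treatment
covers the HR state, whose conformal field theory (CFT) is nonunitary and
logarithmic \cite{gfn}.

The second part has long been doubted for the HR state, and for the Gaffnian
\cite{gaff}, which also comes from a nonunitary CFT. There are good physical
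arguments that such states are critical \cite{rg,read}, and numerical work on
the Gaffnian finds that its conformal blocks do not become orthogonal at large
separations \cite{werb}. Adiabatic transport is unitary, so it cannot reproduce
a nonunitary monodromy. It might, however, produce some other, unitary,
statistics. Flavin, Thomale and Seidel \cite{fts} emphasized that this is a
well-defined question even for a gapless system, and found within a
coherent-state ansatz that Gaffnian quasiholes would be Fibonacci anyons. To
our knowledge the question has not been decided for either state on any
surface.

Here we extend the HR result of Ref.~\cite{rr} to every compact surface, with
proofs of completeness. We then prove that neither HR nor Gaffnian quasiholes
have well-defined statistics, of any kind, on surfaces of genus $g\ge2$.

Several of the tools are borrowed. The use of successive residues comes from
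Refs.~\cite{milr,rr,sf}, and for the Gaffnian in the plane from
Refs.~\cite{fjmmt,gaff}. Our zero modes are Prym differentials, which are
familiar from twist fields in CFT \cite{dvv}, and exterior algebras like those
we find occur in nonsemisimple topological field theories \cite{kerler}. The
idea of testing path independence by Chern classes is due to Klevtsov and
Zvonkine \cite{kz1}. Their test compares the higher Chern classes with the
first. We compare instead the first Chern numbers of a bundle and a subbundle
\cite{kob}, over compact families of the type introduced by Kodaira and Atiyah
\cite{kod}, in which the quasiholes never meet. Related invariants of
nonunitary monodromy representations are studied in Ref.~\cite{dm}.

We first recall the formalism, and the facts about abelian states that will be
needed. Let $C$ be a compact connected Riemann surface of genus $g$, with
canonical bundle $K$ and a base point $x_0$. The lowest Landau level is the
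space $H^0(L)$ of holomorphic sections of a Hermitian line bundle $L$, whose
degree is the flux $N_\phi$. Tensor products of line bundles are written by
juxtaposition. We write $E(z,z')$ for the canonical section of the line bundle
of the diagonal in $C\times C$; locally it is $z-z'$.

Let $C^{(N)}$ be the symmetric product, $J_N$ the variety of line bundles of
degree $N$, and $u:C^{(N)}\to J_N$ the Abel map, which we write as
$u=\sum_iz_i$. The fibers of $u$ are projective spaces of dimension at least
$N-g$. The map is onto for $N\ge g$, and is a ${\mathbb P}^{N-g}$ bundle for
$N\ge2g-1$. The class $\theta$ of the theta divisor satisfies
$\int_{J_N}e^{c\theta}=c^g$ \cite{acgh}.

Consider $N_a$ particles of species $a$, which see a line bundle $L_a$, and a
symmetric matrix $k$ of nonnegative integers. A Halperin state is a wave
function that contains a factor $E^{k_{ab}}$ for each two particles of species
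$a$ and $b$, the remaining factor being symmetric within each species. That
factor is a section of the following line bundle on $\prod_aC^{(N_a)}$
\cite{kz2,ad,dk}:
\begin{equation}
{\cal L}=u^*T\otimes{\cal O}\Big(\sum_an_a\Xi_a\Big),\qquad
n_a=\deg L_a-\sum_bk_{ab}N_b-k_{aa}(g-1).
\label{halp}
\end{equation}
Here $T$ is a line bundle of class $k\otimes\theta$ on $\prod_aJ_{N_a}$, and
$\Xi_a$ is the divisor on which some particle of species $a$ is at $x_0$. For
one species with $k=1$ and $n_1=0$, this says that the Slater determinant of a
filled level vanishes on the diagonals and on a theta divisor. The general case
follows by applying this to each species and to each union of two species.
Equation (\ref{halp}) has three consequences.

(a) The degree of ${\cal L}$ on a line in a fiber of the $a$th Abel map is
$n_a$. So $H^0({\cal L})=0$ if $n_a<0$ and $N_a>g$ for some $a$. If in addition
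$N_a\ge2g+2$, the fibers form a projective bundle of fiber dimension at least
two, and $H^1({\cal L})=0$ too.

(b) If all $n_a=0$, all $N_a\ge g$, and $k$ is positive definite, the states
correspond to the $(\det k)^g$ sections $\Theta$ of $T$. For one species these
are the Laughlin states. Twisting the $L_a$ by bundles $\xi_a$ of degree zero
twists $T$ by the corresponding flat bundle. This is the same as translating
$T$ by $k^{-1}\xi$.

(c) In the situation of (b), let $L_1$ vary over all bundles of its degree,
with the fiber at $x_0$ held trivial. The states form a vector bundle
${\cal W}$, a restriction of the Fourier-Mukai transform of $T$. On a finite
cover ${\cal W}$ is a direct sum of copies of one line bundle, and \cite{mukai}
\begin{equation}
{\rm ch}\,{\cal W}=(\det k)^g\exp[-(k^{-1})_{11}\theta].
\label{chW}
\end{equation}

The paper is organized as follows. Section \ref{pinned} treats the HR ground
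states and quasiholes at fixed positions, and Sec.~\ref{total} the full space
of zero-energy states. Adiabatic transport is considered in Sec.~\ref{transport}
for the HR state, and in Sec.~\ref{gaffnian} for the Gaffnian. Appendix
\ref{duality} proves a duality used in Sec.~\ref{total}. Appendix \ref{loops}
converts an inequality between Chern numbers into a statement about loops.

\section{Ground states and fixed quasiholes of the Haldane-Rezayi state}
\label{pinned}

The particles have spin $1/2$, and are fermions for $q$ even and bosons for $q$
odd, with $q\ge2$. A state $\Psi$ has zero energy for the hollow-core
interaction if, for each two particles, its singlet part vanishes at least as
$(z_i-z_j)^{q-2}$ and its triplet part at least as $(z_i-z_j)^{q+1}$. These
conditions make sense on any surface. They define the kernel of
$H=\sum_{i<j}P_{ij}$, where $P$ projects onto the orthogonal complement of the
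two-particle states that obey them. We put
\begin{equation}
N_\phi=qN+(q+2)(g-1)+n,\qquad r=n+g-1,
\end{equation}
and $\Psi=f\prod_{i<j}E(z_i,z_j)^q$. Then $f$ is totally antisymmetric. Zero
energy means that its poles at $z_i=z_j$ are of order at most two, and occur
only in the singlet part. That part is even in $z_i-z_j$, so there is no simple
pole at fixed $z_i+z_j$. Define the residue
\begin{equation}
Rf(x;z_3,\ldots,z_N)=\lim_{z_1,z_2\to x}(z_1-z_2)^2
f_{\uparrow\downarrow}(z_1,z_2,z_3,\ldots,z_N),
\end{equation}
where only the first two spins are shown.

For $n\ge0$, let $D=w_1+\cdots+w_{2n}$ consist of distinct points. The space
$Z(D)$ of states with quasiholes at these points consists of the zero-energy
states for which $Rf$ vanishes at each $x=w_j$. It is the kernel of the
Hamiltonian obtained by adding to $H$ a two-body projector located at each
$w_j$; for $q=2$ this is a contact repulsion that acts only there. For $n=0$
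there is no added condition, and $Z(0)$ is the space of ground states. In this
section we assume $N\ge4g+2n$.

We begin with the wave functions. Let $A$ be a line bundle of degree $n$, and
$s$ a holomorphic section of $A^2$. There is a symmetric pairing function
$\Gamma(z,z')$, a section of $KA$ in each variable, whose only singularity is a
double pole on the diagonal,
\begin{equation}
\Gamma(z,z')\sim\frac{s(z)\,dz\,dz'}{(z-z')^2}.
\end{equation}
Indeed, such sections exist locally, and by symmetry any two differ by a regular
one. The obstruction to patching them lies in
$H^1(C\times C,KA\boxtimes KA)$. This vanishes unless $A$ is trivial, because
$H^1(KA)=H^0(A^{-1})^*$. For trivial $A$ we use a multiple of the fundamental
bidifferential of $C$ \cite{fay}.

The zero modes are the sections of $KA$. There are $r$ of them, except that
there are $g$ when $A$ is trivial. Choose
$\omega_1,\ldots,\omega_F\in H^0(KA)\otimes{\mathbb C}^2$, where $N=2p+F$. The
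bundle $LK^{-1}A^{-1}$ has degree $q(N+g-1)$, so by (b) it has $q^g$ Laughlin
states, given by the sections $\Theta$ of a bundle $T_A$ on $J_N$. Our states
are
\begin{equation}
f=\Theta\Big(\sum_iz_i\Big)\,{\rm Alt}\Big[\prod_{a=1}^p
\epsilon_{2a-1,2a}\,\Gamma(z_{2a-1},z_{2a})\prod_{i=1}^F\omega_i(z_{2p+i})\Big],
\label{wf}
\end{equation}
where $\epsilon$ is the singlet spinor and Alt antisymmetrizes over all the
particles. They have the allowed poles, and so have zero energy. They lie in
$Z(D)$ if $D$ is the divisor of zeros of $s$. This requires
$A^2\cong{\cal O}(D)$, which has $4^g$ solutions, and it fixes $s$ up to a
factor. On the sphere we recover the functions of Ref.~\cite{rr}.

We will show the following. {\em A basis of $Z(D)$ is given by the states
(\ref{wf}), as $A$ runs over the square roots of ${\cal O}(D)$, $\Theta$ over a
basis of $H^0(T_A)$, and $\{\omega_i\}$ over the subsets of a basis of
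$H^0(KA)\otimes{\mathbb C}^2$ with $F\equiv N\pmod 2$.} All of these states
have $p\ge g$, by our assumption on $N$.

We consider linear independence first. Let $R^p$ be the operation of taking the
residue in $p$ successive pairs, at points $x_1,\ldots,x_p$, and relabel the
other coordinates as $z_1,\ldots,z_F$. For any choice of $A$, the line bundle
in which $R^pf$ takes values can be written as
\begin{equation}
(A^2)^{\boxtimes p}\boxtimes(KA)^{\boxtimes F}\otimes u^*T_A,\qquad
u=2\sum_ax_a+\sum_iz_i .
\label{resbundle}
\end{equation}
Let $G_p$ be the space of its holomorphic sections, with $F$ spin indices, that
are symmetric in the $x_a$ and antisymmetric in the other particles. Let
$G_p(D)$ be the subspace that vanishes when any $x_a$ lies in $D$. The operation
$R^p$ annihilates the states (\ref{wf}) with fewer than $p$ pairs. On those
with $p$ pairs it gives a nonzero constant times
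\begin{equation}
\prod_as(x_a)\;(\omega_1\wedge\cdots\wedge\omega_F)(z_1,\ldots,z_F)\;
\Theta\Big(2\sum_ax_a+\sum_iz_i\Big).
\label{res}
\end{equation}

For $p\ge g$ the functions (\ref{res}) form a basis of $G_p(D)$. To see this,
fix one square root $A_0$, with section $s_0$, and divide an element of
$G_p(D)$ by $\prod_as_0(x_a)$. The quotient is constant on the fibers of the
Abel map of the $x_a$. It is therefore a section, on $J_p\times C^F$, of the
pullback of $T_{A_0}\boxtimes(KA_0)^{\boxtimes F}$ by
\[
J_p\times C^F\to J_N\times C^F,\qquad(X,z)\mapsto\Big(2X+\sum_iz_i,\,z\Big).
\]
This map is an unramified covering, whose group consists of the $4^g$ half
periods. We decompose the sections according to the characters of this group.
These correspond to the line bundles $\eta$ on $C$ with trivial square. The
sections with a given character descend to $J_N\times C^F$ after a twist by the
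flat bundle of $\eta$, evaluated at the difference between the point of $J_N$
and $\sum_iz_i$. The twisted bundle is $T_A\boxtimes(KA)^{\boxtimes F}$, with
$A=A_0\eta$. Its antisymmetric sections have as a basis the products
(\ref{res}) for that $A$, as claimed. Linear independence of the states
(\ref{wf}) follows on applying $R^p$ to a linear relation, with $p$ the largest
number of pairs that occurs in it.

Next we count. A set of $l\ge1$ zero modes, with two spin states each, gives
$2^{2l-1}$ states of either parity of $F$. Hence, for $n\ge1$ and $r\ge1$, the
number of states is
\begin{equation}
q^g\,4^g\,2^{2r-1}=(16q)^g\,2^{2n-3}.
\label{pinnedcount}
\end{equation}
For $n=0$ the trivial $A$ has one more zero mode than the others. The number of
ground states for $g\ge2$ is thus
\begin{equation}
q^g\big[(4^g-1)2^{2g-3}+2^{2g-1}\big]=q^g\,2^{2g-3}(4^g+3),
\label{gscount}
\end{equation}
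for either parity of $N$. For electrons at $\nu=1/2$ and $g=2$ this is $152$.
On the torus the three nontrivial $A$ have no zero modes, and we obtain $5q$
states for $N$ even and $2q$ for $N$ odd, the states found in Ref.~\cite{rr}.

It remains to prove completeness. We claim that for any zero-energy state $Rf$
has no pole at $x=z_3$ (compare Ref.~\cite{milr}). It is enough to work near a
point where $z_1=z_2=z_3$ and no other coordinates coincide, and to let
particle 3 have spin up. Particles 1 and 3 then form a triplet, so that
\[
f_{\uparrow\downarrow\uparrow}
=\frac{(z_1-z_3)\,h}{(z_1-z_2)^2(z_2-z_3)^2}
\]
with $h$ holomorphic, and $Rf=h(x,x,z_3)/(x-z_3)$. Because there is no simple
pole, $(\partial_1-\partial_2)[(z_1-z_2)^2f]$ vanishes at $z_1=z_2=x$. This
gives
\[
3h+(x-z_3)(\partial_1-\partial_2)h=0
\]
there. So $h(x,x,x)=0$, which proves the claim.

In its dependence on $z_3,\ldots,z_N$, the function $Rf$ obeys the same
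conditions as $f$. By induction, the only poles of $R^pf$ are singlet double
poles between unpaired particles. If $R^{p+1}f=0$ these are absent as well, so
that
\begin{equation}
R^{p+1}f=0\quad\Longrightarrow\quad R^pf\in G_p .
\label{filt}
\end{equation}
For a state in $Z(D)$ the residue lies in $G_p(D)$.

With $F_\uparrow$ and $F_\downarrow$ unpaired particles of the two spins, $G_p$
is a space of Halperin states of three species, with bundles $L^2K^{q-2}$, $L$,
$L$, and
\[
k=\begin{pmatrix}4q&2q&2q\\2q&q+1&q\\2q&q&q+1\end{pmatrix},\qquad
(n_1,n_2,n_3)=(2n,\;r-F_\uparrow,\;r-F_\downarrow).
\]
If $p<g$, one of the $F_\sigma$ exceeds $g+n$, and $G_p=0$ by (a). So for a
nonzero state in $Z(D)$, the largest $p$ with $R^pf\ne0$ is at least $g$. We
can subtract a combination of the states (\ref{wf}) with the same $p$th
residue, which lowers this $p$. Repeating the step reduces the state to zero,
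and completeness is proved.

The same reasoning shows that {\em there are no zero-energy states for $n<0$
and $N>4g$}. For then (a) applies to the pairs if $p>g$, and to one of the
unpaired species if $p\le g$.

\section{Quasiholes of the Haldane-Rezayi state at arbitrary positions}
\label{total}

Now let $n\ge1$, and impose no condition at any $w_j$. The result is as
follows. {\em For $N\ge4g$ the states (\ref{wf}), with all possible $A$ and $s$,
span the kernel of $H$. The number of zero-energy states with $N_\uparrow$ and
$N_\downarrow$ particles of the two spins is the coefficient of
$y_\uparrow^{N_\uparrow}y_\downarrow^{N_\downarrow}$ in}
\begin{equation}
\frac{[(1+y_\uparrow)(1+y_\downarrow)]^{n+g-1}}
{(1-y_\uparrow y_\downarrow)^{2n+1-g}}
\left[1+q\left(\frac{y_\uparrow}{1+y_\uparrow}
+\frac{y_\downarrow}{1+y_\downarrow}
+\frac{4y_\uparrow y_\downarrow}{1-y_\uparrow y_\downarrow}\right)\right]^g .
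\label{gen}
\end{equation}

Let $A$ vary over $J_n$, with its fiber at $x_0$ held trivial. The spaces
$H^0(KA)$ and $H^0(T_A)$ form vector bundles ${\cal E}$ and ${\cal W}$. The
spaces $H^0(A^2)$ and $H^1(A^2)$ are the kernel and cokernel of a complex of
vector bundles ${\cal U}=[{\cal U}^0\to{\cal U}^1]$. The Chern characters are
\cite{acgh}
\begin{equation}
{\rm ch}\,{\cal E}=r-\theta,\qquad
{\rm ch}\,{\cal U}=2n+1-g-4\theta,\qquad
{\rm ch}\,{\cal W}=q^ge^{-\theta/q}.
\label{chs}
\end{equation}
The factor $4$ arises because $A\mapsto A^2$ pulls $\theta$ back to $4\theta$.

Fix $N_\uparrow$ and $N_\downarrow$, so that $F_\sigma=N_\sigma-p$. We show in
Appendix \ref{duality} that $G_p=0$ if either $F_\sigma$ exceeds $r$. We also
show there that, if $p\ge g-2n$, the space $G_p$ is spanned by the functions
(\ref{res}), and
\begin{equation}
\dim G_p=\int_{J_n}{\rm ch}\Big[\big({\rm Sym}^p{\cal U}\otimes
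\Lambda^{F_\uparrow}{\cal E}\otimes\Lambda^{F_\downarrow}{\cal E}
\otimes{\cal W}\big)^*\Big].
\label{dimG}
\end{equation}
These cases cover every $p$, because $F_\uparrow,F_\downarrow\le r$ implies
$p\ge N/2-r\ge g+1-n$. In view of (\ref{filt}), the subtraction argument of
Sec.~\ref{pinned} shows that the states (\ref{wf}) span the kernel, and that its
dimension is $\sum_p\dim G_p$.

To do the sum, note that if ${\rm ch}\,{\cal V}=\alpha+\beta\theta$, the $l$th
Adams operation on ${\cal V}$ has Chern character $\alpha+l\beta\theta$.
Newton's identities then give
\begin{align*}
\sum_pt^p\,{\rm ch}\,{\rm Sym}^p{\cal V}
&=(1-t)^{-\alpha}e^{\beta\theta t/(1-t)},\\
\sum_Fy^F\,{\rm ch}\,\Lambda^F{\cal V}&=(1+y)^{\alpha}e^{\beta\theta y/(1+y)}.
\end{align*}
We apply these to ${\cal U}^*$, with $t=y_\uparrow y_\downarrow$, and twice to
${\cal E}^*$. Multiplying by $q^ge^{\theta/q}$ and integrating yields
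(\ref{gen}).

For $g=0$, Eq.~(\ref{gen}) is the generating function of the binomial sums of
Ref.~\cite{rr}. For $g=1$, $q=2$, and $N_\uparrow=N_\downarrow=3$, its
coefficients for $n=1,2,3,4$ are $91$, $448$, $1500$, and $4000$. These equal
the numbers of multiplets in Table I of Ref.~\cite{hrba}, summed over spin and
momentum.

\section{Adiabatic transport of Haldane-Rezayi quasiholes}
\label{transport}

From now on $g\ge2$ and $n\ge1$. By a {\em closed family} we mean a compact
connected Riemann surface $B$, with holomorphic maps $w_j:B\to C$
($j=1,\ldots,2n$) that are not all constant, and whose values are distinct at
every point of $B$. We write $\delta=\sum_j\deg w_j$, which is positive.

For two quasiholes, a closed family exists on every $C$. Take a translate
$\vartheta$ of the Riemann theta function with $\vartheta(0)\ne0$. The equation
$\vartheta(w_1-w_2)=0$ has $g$ solutions $w_1$ for each $w_2$, and none has
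$w_1=w_2$. We let $B$ be the normalization of a component of this curve. For
larger $n$, closed families exist whenever $C$ has a nonconstant holomorphic
map $\varphi$ to a torus. In that case we use the curve
$\varphi(w_j)=\varphi(w_1)+t_j$, with distinct constants $t_j$ and $t_1=0$.
Since $B$ is compact, if $C$ is enlarged at fixed shape the separations of the
quasiholes stay above a constant times $\sqrt N$ magnetic lengths.

The spaces $Z(D)$ are the kernels of a holomorphic family of linear maps, and
have constant dimension. They therefore form a holomorphic subbundle of the
trivial bundle over $B$ whose fiber is the $N$-particle Hilbert space.
Adiabatic transport is given by the projected connection, which on a
holomorphic subbundle is the Chern connection. It commutes with spin rotations,
so we may consider each total spin $S$ separately.

For a holomorphic Hermitian bundle ${\cal Z}$ on $B$, let $\mu({\cal Z})$ be
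its slope, that is, its degree divided by its rank. Let $\Omega$ be the
traceless part of its curvature. If ${\cal S}$ is a holomorphic subbundle, with
orthogonal projector $\Pi$, the Chern-Weil formula reads \cite{kob}
\begin{equation}
2\pi\,({\rm rank}\,{\cal S})\,[\mu({\cal S})-\mu({\cal Z})]
=\int_B{\rm tr}\,(i\Omega\Pi)-\|\bar\partial\Pi\|_{L^2}^2 .
\label{cw}
\end{equation}
In terms of the operator norm, it follows that
\begin{equation}
\int_B\|\Omega\|\ge2\pi[\mu({\cal S})-\mu({\cal Z})].
\label{curv}
\end{equation}
We call ${\cal Z}$ unstable if the right-hand side is positive for some
${\cal S}$.

A bound on the curvature is not quite enough for our purpose, since a rapidly
oscillating curvature might have little effect on any loop. So we cover $B$,
once and for all, by finitely many coordinate disks of radius $1/4$. A
{\em test loop} is a piecewise smooth loop that lies in one disk and has
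coordinate length at most $1$. Test loops are contractible, and their physical
length is at most of order $\sqrt N$. In Appendix \ref{loops} we prove that
{\em an unstable bundle has a test loop whose holonomy is farther than
$\varepsilon$ from every multiple of the identity, where $\varepsilon>0$ depends
only on the cover and on an upper bound for the rank.}

We now find the slopes. The diagonal in $C^{(2n)}$ has class
$2[(2n+g-1)\Xi-\theta]$ \cite{acgh}. The family misses the diagonal, and meets
$\Xi$ with total multiplicity $\delta$. Hence the class $\theta$ of $J_{2n}$
has degree
\begin{equation}
\theta_B=(2n+g-1)\delta
\label{thetaB}
\end{equation}
on $B$. We pass to a finite unramified cover of $B$ on which the square roots
$A$ are single valued, and divide all degrees by the number of sheets. For each
$A$, the class $\theta$ of $J_n$ then has degree $\theta_B/4$. By (\ref{chs}),
\[
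\mu({\cal E})=-\frac{\theta_B}{4r},\qquad\mu({\cal W})=-\frac{\theta_B}{4q}.
\]
The sections $s$ that vanish on $D$ form a line bundle ${\cal M}$. It has degree
$-\delta$, because evaluation at $x_0$ maps it to the trivial bundle, with
zeros just where some $w_j=x_0$.

The kernels of the $R^{p+1}$ filter the bundle of states by holomorphic
subbundles. By (\ref{res}), the successive quotients are
\[
\bigoplus_A\;{\cal M}^{p}\otimes\Lambda^F({\cal E}\otimes{\mathbb C}^2)
\otimes{\cal W},\qquad p=(N-F)/2 .
\]
The spin-$S$ part of the middle factor is a homogeneous polynomial functor of
degree $F$ in ${\cal E}$, and so has slope $F\mu({\cal E})$. For every spin,
the slope of the quotient is therefore
\begin{equation}
\mu_F=-p\delta-\frac{F\theta_B}{4r}-\frac{\theta_B}{4q}
=\mu_0+\frac{(g-1)\delta}{4r}\,F,
\label{muF}
\end{equation}
where $\mu_0=-N\delta/2-\theta_B/4q$.

Spin $S$ occurs for $F=2S,2S+2,\ldots,2r-2S$, and particle-hole conjugation of
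the zero modes shows that its multiplicity is symmetric under $F\to2r-F$. So
the bundle ${\cal Z}_S$ of all states of spin $S$ has slope
$\mu_0+(g-1)\delta/4$. The states with the fewest pairs, $F=2r-2S$, form a
holomorphic subbundle ${\cal S}$ of ${\cal Z}_S$, and
\begin{equation}
\mu({\cal S})-\mu({\cal Z}_S)=\frac{(g-1)\delta}{4}\Big(1-\frac{2S}{r}\Big).
\end{equation}
This does not depend on $N$, and the rank is bounded by (\ref{pinnedcount}).
We have proved the following.

{\em For any closed family, any $N\ge4g+2n$, and any spin $S<r/2$ with
$2S\equiv N\pmod2$, the adiabatic connection on the HR quasihole states of spin
$S$ satisfies}
\begin{equation}
\int_B\|\Omega\|\ge\frac\pi2\,(g-1)\,\delta\,\Big(1-\frac{2S}{r}\Big).
\label{hrbound}
\end{equation}
{\em Moreover, some test loop has a holonomy that is farther than $\varepsilon$
from every multiple of the identity, with $\varepsilon>0$ independent of $N$,
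of the metric, and of the magnetic field.}

Since $r\ge2$, this always includes the states of lowest spin. If the
quasiholes had well-defined statistics, the holonomies of the test loops would
approach pure phases, uniformly, as $N\to\infty$. That is now excluded.

The result has a simple interpretation, which was not used in the proof. The
number $\mu_0$ is the slope for a Laughlin state of pairs. A neutral field of
conformal weight $h$ at each quasihole should add $-h(2g-2)\delta$ to it
\cite{dgt}. Our value of $\mu({\cal Z}_S)$ corresponds to $h=-1/8$, the weight
of the HR twist field \cite{gfn}. It is the negative sign of this weight that
makes the bundle unstable.

\section{Adiabatic transport of Gaffnian quasiholes}
\label{gaffnian}

The Gaffnian \cite{gaff} describes spinless particles at $\nu=2/(2m+3)$, with
$m\ge0$. Its zero-energy states are $\Psi=f\prod_{i<j}E(z_i,z_j)^m$, where $f$
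is holomorphic and symmetric, and vanishes to third order when three coordinates
coincide. The quasihole functions of Ref.~\cite{gaff} also satisfy
$f(w_j,w_j,z_3,\ldots)=0$, and we use this condition to define $Z(D)$. We take
$N\ge4g+2n$ to be even, and
\begin{equation}
N_\phi=(2m+3)N/2+(m+3)(g-1)+n .
\end{equation}
Over a closed family the dimension of $Z(D)$ is constant outside a finite set,
and the spaces extend uniquely across that set to a holomorphic bundle
${\cal Z}$. We will not need to know whether the set is empty. We will exhibit
a subbundle and a quotient of ${\cal Z}$, and compare their slopes.

Here $R^pf(x;z)$ will mean the value of $f$ when $p$ disjoint pairs of
coordinates are set equal to $x_1,\ldots,x_p$. The function $Rf$ is divisible
by each $(x-z_i)^3$. Hence $R^pf$ is divisible by each $(x_a-z_i)^3$ and each
$(x_a-x_b)^6$. If $R^{p+1}f=0$, it is also divisible by each $(z_i-z_j)^2$, by
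symmetry. In local coordinates, then,
\begin{equation}
R^pf=h(x;z)\prod_{a<b}(x_a-x_b)^6\prod_{a,i}(x_a-z_i)^3\prod_{i<j}(z_i-z_j)^2,
\label{gres}
\end{equation}
where $h$ is symmetric in each set of variables, and vanishes when an $x_a$ lies
in $D$. Such $h$ are the sections of a Halperin bundle ${\cal L}_p$, with
$L_1=L^2K^m(-D)$, $L_2=L$, and
\begin{equation}
k=\begin{pmatrix}4m+6&2m+3\\2m+3&m+2\end{pmatrix},\qquad
(n_1,n_2)=(0,\;r-F/2).
\label{gk}
\end{equation}

Locally on $C^{(N)}$, every such $h$ occurs. Surround a given configuration by
small disjoint disks, and identify these with disjoint disks in the plane.
Following the construction of Ref.~\cite{gaff}, symmetrize the function
\begin{align}
h(x;z)&\prod_{a<b}(x_a-x_b)^2(x'_a-x'_b)^2\prod_{a\ne b}(x_a-x'_b)\nonumber\\
&\times\prod_{a,i}(x_a-z_i)^2(x'_a-z_i)\prod_{i<j}(z_i-z_j)^2
\label{lift}
\end{align}
over its $N$ arguments. Divide the arguments into the groups $\{x,z\}$ and
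$\{x'\}$. Among any three, two belong to the same group and supply a double
zero. The third is the partner of at most one of these, and supplies at least
one more zero. So the three-body condition holds. The only coordinates that can
coincide without making (\ref{lift}) vanish are the partners $x_a,x'_a$. It
follows that the symmetrized function obeys the condition at $D$, that it is
annihilated by $R^{p+1}$, and that $R^p$ gives a nonzero multiple of
(\ref{gres}).

Thus the sheaf of local solutions on $C^{(N)}$ is filtered by the kernels of
the $R^{p+1}$. The successive quotients are the direct images of the
${\cal L}_p$ under finite maps. For $F>2r$ we have $n_2<0$ and $F\ge2g+2$, so
both $H^0({\cal L}_p)$ and $H^1({\cal L}_p)$ vanish, by (a). Put $p_0=N/2-r$,
which exceeds $g$. By the long exact sequences of cohomology, $R^{p_0}$ maps
the states annihilated by $R^{p_0+1}$ isomorphically onto
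$H^0({\cal L}_{p_0})$. Since $n_1=n_2=0$ there, these states form a subbundle
${\cal S}\subset{\cal Z}$ of rank $(\det k)^g=(2m+3)^g$.

At the other extreme, $R^{N/2}$ maps ${\cal Z}$ to the bundle ${\cal V}$ of
Laughlin states of $N/2$ pairs, with exponent $4m+6$. We must check that this
map is not zero. Split $D=D_1+D_2$ into two sets of $n$ points. Choose a line
bundle $M$ of degree $g-1$ with no sections. Its Szeg\H o kernel $S_M(x,x')$ is
a section of $M\boxtimes KM^{-1}$ whose only singularity is a simple pole, of
unit residue, on the diagonal \cite{fay}. Take a Halperin state of two species
$x,x'$, with $N/2$ particles each, for which
\[
L_1=LM^{-1}(-D_1),\qquad L_2=LK^{-1}M(-D_2),\qquad
k=\begin{pmatrix}m+2&m+1\\m+1&m+2\end{pmatrix}.
\]
Both $n_a$ vanish, so the state is given by a theta function $\Theta(X,X')$.
Multiply it by $\prod_aS_M(x_a,x'_a)$, divide by $\prod E^m$, and symmetrize.
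The argument used for (\ref{lift}) shows that the result lies in $Z(D)$. Its
image under $R^{N/2}$ is $\Theta(X,X)$ times a factor that is not identically
zero.

Now $(1,-1)$ is an eigenvector of this $k$ with eigenvalue $1$. By (b), changing
$M$ therefore allows us to replace $\Theta(X,X')$ by $\Theta(X-\xi,X'+\xi)$, for
any $\xi$ in a dense set. The points $(X-\xi,X+\xi)$ fill the whole of
$J_{N/2}\times J_{N/2}$, so for some $M$ the restriction to $X=X'$ is nonzero.
The image ${\cal I}$ of ${\cal Z}$ in ${\cal V}$ is thus a nonzero quotient
bundle of ${\cal Z}$. By (c), ${\cal V}$ is a sum of copies of one line bundle
on a finite cover, and so $\mu({\cal I})\le\mu({\cal V})$.

The slopes of ${\cal S}$ and ${\cal V}$ follow from (\ref{chW}). In both, $L_1$
is a fixed bundle times ${\cal O}(-D)$. The fiber of ${\cal O}(-D)$ at $x_0$ has
degree $-\delta$ on $B$, and it enters once for each pair. The slope is
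therefore $-p\delta-(k^{-1})_{11}\theta_B$ (compare Ref.~\cite{dk}), which gives
\begin{align*}
\mu({\cal S})&=-\Big(\frac N2-r\Big)\delta-\frac{m+2}{2m+3}\,\theta_B,&
\mu({\cal V})&=-\frac N2\,\delta-\frac{\theta_B}{4m+6}.
\end{align*}
Using (\ref{thetaB}), we find
\begin{equation}
\mu({\cal S})-\mu({\cal I})\ge r\delta-\frac{\theta_B}2=\frac{(g-1)\delta}2>0 .
\label{gdiff}
\end{equation}
So either ${\cal S}$ or the kernel of ${\cal Z}\to{\cal I}$ has a larger slope
than ${\cal Z}$, and ${\cal Z}$ is unstable.

The rank of ${\cal Z}$ is at most $\sum_{F\le2r}\dim H^0({\cal L}_p)$. By
(\ref{halp}), each of these ${\cal L}_p$ descends to a line bundle on
$J_p\times C^{(F)}\cong J_0\times C^{(F)}$ whose Chern class is independent of
$N$. The line bundles of a given class form a compact family, so the rank is
bounded independently of $N$. We may now use Appendix \ref{loops}, and also add
the inequalities (\ref{curv}) for ${\cal S}\subset{\cal Z}$ and
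${\cal I}^*\subset{\cal Z}^*$. This proves the following.

{\em For any closed family and any even $N\ge4g+2n$, the adiabatic connection on
the Gaffnian quasihole states satisfies}
\begin{equation}
\int_B\|\Omega\|\ge\frac\pi2\,(g-1)\,\delta .
\label{gbound}
\end{equation}
{\em Moreover, some test loop has a holonomy that is farther than $\varepsilon$
from every multiple of the identity, with $\varepsilon>0$ independent of $N$,
of the metric, and of the magnetic field.}

It is instructive to compare the Pfaffian state. There the matrix (\ref{gk})
has entries $4m+4$, $2m+2$, and $m+2$, and $n_2=n-F$. The difference of slopes
that corresponds to (\ref{gdiff}) is $n\delta/2-\theta_B/4=-(g-1)\delta/4$. This
is negative, and gives no obstruction.

\section{Conclusion}

The description of HR quasihole states by unpaired fermions in zero modes is
complete on every compact surface. The zero modes are the sections of $KA$,
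where $A$ is a square root of the line bundle of the quasiholes, and the numbers
of states are given by (\ref{pinnedcount}), (\ref{gscount}), and (\ref{gen}).
The degeneracy at fixed positions is finite, and independent of the shape and
size of the surface, as in a topological phase. Nevertheless, the filtration by
the number of pairs forces adiabatic transport to depend on the path, for the
Gaffnian as well as for the HR state. No theory of anyons that is valid on all
surfaces can describe these quasiholes.

The argument has two limits. It needs a closed family and $g\ge2$, and so gives
no bound for loops on the sphere or torus taken by themselves. Also, it shows
that an offending loop exists for each $N$, but does not say which loop it is.
It would be interesting to find the limiting connection explicitly.

\appendix

\section{Duality between pairs and quasiholes}
\label{duality}

Here we prove the statements about $G_p$ used in Sec.~\ref{total}. Put
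${\cal B}=\Lambda^{F_\uparrow}{\cal E}\otimes\Lambda^{F_\downarrow}{\cal E}
\otimes{\cal W}$. Let $G^i$ be the part of the $i$th cohomology of
(\ref{resbundle}) that is symmetric in the pairs and antisymmetric in the
unpaired particles of each spin. Thus $G^0=G_p$.

Fix $A_0\in J_n$, and let ${\cal P}$ be the Poincar\'e bundle on
$J_N\times J_n$ for which $T_A\otimes{\cal P}_A=T_{A_0}$. Evaluation of sections
gives a map ${\cal W}\otimes{\cal P}\to T_{A_0}$ on this product. Mukai's
theorem \cite{mukai} states that the integral transform with kernel ${\cal P}$
is an equivalence of derived categories, so the counit of its adjunction is an
isomorphism. Explicitly, evaluation followed by the trace
$H^g(J_n,{\cal O})\cong{\mathbb C}$ identifies the derived direct image of
${\cal W}\otimes{\cal P}$ on $J_N$ with $T_{A_0}$, placed in degree $g$.

We substitute this for $T_{A_0}$ in (\ref{resbundle}). The pullback of
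${\cal P}$ replaces $A_0$ by the variable bundle $A$ in the other factors. We
take cohomology along $C^p\times C^F$ first, using the K\"unneth formula, and
impose the symmetries. This gives
\begin{equation}
G^i=H^{g+i}(J_n,\,{\rm Sym}^p{\cal U}\otimes{\cal B}).
\label{fm}
\end{equation}
In particular $G_p=0$ if some $F_\sigma>r$, for then ${\cal B}=0$. By Serre
duality,
\begin{equation}
(G^i)^*=H^{-i}\big(J_n,\,({\rm Sym}^p{\cal U})^*\otimes{\cal B}^*\big).
\label{serre}
\end{equation}

Let $Q$ be the space of pairs $(A,s)$, with $s\ne0$ taken up to a factor. It is
the zero scheme of the map ${\cal O}(-1)\to{\cal U}^1$ on the projective bundle
of lines in ${\cal U}^0$. It is also the pullback of $C^{(2n)}\to J_{2n}$ by the
unramified map $A\mapsto A^2$ \cite{acgh}. So $Q$ is smooth of the expected
dimension $2n$, and ${\cal O}_Q(p)$ has a Koszul resolution with terms
$\Lambda^l({\cal U}^1)^*\otimes{\cal O}(p-l)$.

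If $p\ge g-2n$, then $p-l>-{\rm rank}\,{\cal U}^0$ in every term. Hence no term
has a higher direct image on $J_n$. The ordinary direct images are
$\Lambda^l({\cal U}^1)^*\otimes{\rm Sym}^{p-l}({\cal U}^0)^*$, and these make up
the complex $({\rm Sym}^p{\cal U})^*$. Therefore
\begin{equation}
(G^i)^*=H^{-i}(Q,\,{\cal O}(p)\otimes{\cal B}^*).
\label{dual}
\end{equation}
The left side vanishes for $i<0$, and the right side for $i>0$. Only $G^0$
survives, and the Riemann-Roch theorem applied to (\ref{serre}) gives
(\ref{dimG}).

The isomorphism (\ref{fm}) is induced by the multiplication map
${\rm Sym}^p{\cal U}\otimes{\cal B}\to G_p\otimes{\cal O}$, followed by the
trace. Its transpose (\ref{serre}) therefore sends a linear form $\lambda$ on
$G_p$ to the composite of $\lambda$ with multiplication. The corresponding
section in (\ref{dual}) takes, at the point $(A,s)$, the values of $\lambda$ on
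the functions (\ref{res}). If $\lambda$ annihilates all these functions, the
section vanishes everywhere, and so $\lambda=0$. Hence the functions
(\ref{res}) span $G_p$.

\section{Holonomy of unstable bundles}
\label{loops}

Let ${\cal Z}$ be unstable and of rank $\rho$. Suppose that every test loop has
holonomy within $\varepsilon$ of a multiple of the identity. We will reach a
contradiction for small $\varepsilon$. The letter $c$ denotes various constants
that depend only on $\rho$ and the cover, and $|\gamma|$ denotes coordinate
length.

On one disk, subtract a scalar connection so that the curvature is $\Omega$.
Let $h_\gamma$ be parallel transport for the new connection $\nabla$; for a loop
it lies in ${\rm SU}(\rho)$. For a test loop, $h_\gamma$ is then within
$c\varepsilon$ of a $\rho$th root of unity. Contracting the loop linearly to
its base point shows that this root is $1$. The same holds for $h_\gamma^l$
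whenever $1\le l\le1/|\gamma|$, so the eigenphases of $h_\gamma$ are at most
$c\varepsilon|\gamma|$.

A longer loop in the disk can be cut into at most $3|\gamma|$ arcs of length at
most $1/2$. Joining their ends to the center writes it, up to conjugation, as a
product of test loops. Hence, with $\eta=c\varepsilon$, every loop in the disk
satisfies
\begin{equation}
\|h_\gamma-1\|\le\eta|\gamma| .
\label{lip}
\end{equation}

Next we construct a gauge in which the connection is small, using the McShane
formula for extending a Lipschitz function. For unit vectors $e$ at the center,
and $v$ at a point $t$, define
\[
\phi_e(t,v)=\inf_\gamma\big[{\rm Re}\,\langle e,h_\gamma v\rangle
+\eta|\gamma|\big],
\]
where $\gamma$ runs over paths in the disk from $t$ to the center. By
(\ref{lip}), $\phi_e(0,v)={\rm Re}\,\langle e,v\rangle$. For any path $\gamma$
from $t$ to $t'$, the definition gives
$|\phi_e(t',h_\gamma v)-\phi_e(t,v)|\le\eta|\gamma|$. Now average over the unit
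sphere of the fiber, with normalized measure:
\[
e(t)=2\rho\int\phi_e(t,v)\,v\,dv .
\]
This section satisfies $e(0)=e$ and $|e(t')-h_\gamma e(t)|\le2\rho\eta|\gamma|$.
It is therefore Lipschitz, with $|\nabla e|\le c\varepsilon$ almost everywhere.

If we start from an orthonormal basis at the center, the resulting sections are
within $c\varepsilon$ of orthonormal throughout the disk. The Gram-Schmidt
process turns them into a Lipschitz unitary frame, in which the connection
matrix $a$ obeys $|a|\le c\varepsilon$. In this frame $\Omega=da+a\wedge a$ in
the sense of distributions.

Let $\Pi$ project onto a subbundle of larger slope than ${\cal Z}$. Insert a
partition of unity for the cover into $\int{\rm tr}\,(i\Omega\Pi)$, and integrate
the term $da$ by parts in each disk, using $d\Pi=\nabla\Pi-[a,\Pi]$. This gives
\[
\Big|\int_B{\rm tr}\,(i\Omega\Pi)\Big|
\le c\varepsilon\Big(1+\int_B|\nabla\Pi|\Big)\le c\varepsilon(1+y),
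\]
where $y=\|\bar\partial\Pi\|_{L^2}$. The last step uses the fact that
$|\nabla\Pi|^2=2|\bar\partial\Pi|^2$ for Hermitian $\Pi$. Degrees are integers,
so the left side of (\ref{cw}) is at least $2\pi/\rho$. Thus
\[
\frac{2\pi}{\rho}\le c\varepsilon(1+y)-y^2
\le c\varepsilon+\frac{c^2\varepsilon^2}4,
\]
which is false for small $\varepsilon$.

\end{document}
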